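\documentclass[12pt, reqno]{amsart}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CR}{cr}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[A direct proof of the wall-crossing formula]{A direct proof of the wall-crossing formula \protect\\ for quadratic differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Allegretti showed that the BPS automorphism attached to a generic quadratic differential and a sector is a change of Fock-Goncharov coordinates. We give a short proof using only flat geometry and cross ratios. Over a non-archimedean field, each straight half-line on the flat surface singles out a point of the projective line, and the jump of the coordinates at a saddle connection is a cross ratio of four such points. The proof needs no Donaldson-Thomas theory and no deformation of the differential. It also covers once-punctured closed surfaces.
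\end{abstract}

\maketitle

\section{Introduction}

A meromorphic quadratic differential turns a Riemann surface into a flat surface with cone points. For most directions, the straight lines in that direction determine an ideal triangulation, and hence a system of Fock-Goncharov coordinates~\cite{FG} on a moduli space of local systems. Gaiotto, Moore, and Neitzke~\cite{GMN1} discovered that as the direction turns, these coordinates jump by the transformations occurring in the wall-crossing formula of Kontsevich and Soibelman~\cite{KS}. When there are finitely many saddle connections, this is a computation with flips. In general the directions of saddle connections accumulate, and the triangulations degenerate in ways that are hard to follow.

The general statement was proved by Allegretti~\cite{A}. His proof uses the motivic wall-crossing formula, the integrality theorem of Davison and Meinhardt~\cite{DM}, and the identification of Donaldson-Thomas invariants with counts of trajectories by Bridgeland and Smith~\cite{BS}. These results feed an induction over a stratification of the moduli space of differentials. Horn and M\"oller~\cite{HM1} later proved the formal wall-crossing formula without Donaldson-Thomas theory. They construct path lifting rules with values in completed modules of paths, approximate lattice generators by lifts of laminations, and compare detour paths for each configuration of saddle connections.

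In this paper we prove Allegretti's theorem by a direct calculation on a single flat surface. Apart from the definition of the BPS automorphism, the inputs are the strip decomposition of a differential and the construction of Fock-Goncharov coordinates.

\subsection{Basic setup}

Let $\phi$ be a \emph{complete GMN differential} on a compact connected Riemann surface~$S$. This means that $\phi$ is a meromorphic quadratic differential with at least one zero and at least one pole, whose zeros are simple and whose poles have order at least two. Let $S^\circ$ be the complement of the poles, and let $\Sigma^\circ\to S^\circ$ be the double cover, branched at the zeros, on which $\lambda=\sqrt\phi$ is single valued. Let $\Gamma\subset H_1(\Sigma^\circ,\mathbb Z)$ be the lattice of classes negated by the covering involution. It carries the intersection form $\langle-,-\rangle$ of the complex orientation and the period map $Z(\gamma)=\int_\gamma\lambda$.

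A directed straight path in $\Sigma^\circ$ has \emph{phase} $\theta$ if $\lambda$ sends its tangent vectors into the ray $\ell_\theta=\mathbb R_{>0}\,e^{i\theta}$. On $S^\circ$, phases are defined modulo~$\pi$. A \emph{saddle connection} is a straight segment between zeros with no zero in its interior. It is \emph{closed} if it starts and ends at the same zero. A \emph{cylinder} is a maximal annulus of parallel closed trajectories. Each of its two ends is either a curve made of saddle connections or a double pole, and the cylinder is \emph{degenerate} if one end is a pole. The preimage of a saddle connection or closed trajectory $s$ of phase~$\theta$, directed so as to have phase~$\theta$, defines a class $\widehat s\in\Gamma$. The class of a cylinder is that of its closed trajectories.

A phase is \emph{saddle-free} if no saddle connection has that phase. We call $\phi$ \emph{generic} if parallel saddle connections always have proportional classes. This is implied by the genericity condition of~\cite{A}. For generic~$\phi$, put
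\begin{align*}
\Omega(\gamma)={}&\#\{\text{non-closed saddle connections of class }\pm\gamma\}\\
&-2\,\#\{\text{nondegenerate cylinders of class }\pm\gamma\}.
\end{align*}

\subsection{BPS automorphisms}

The torus $\mathbb T_+=\Hom(\Gamma,\mathbb C^*)$ acts simply transitively on the twisted torus
\[
\mathbb T_-=\{g:\Gamma\to\mathbb C^*\ :\ g(\beta+\gamma)=(-1)^{\langle\beta,\gamma\rangle}g(\beta)g(\gamma)\}.
\]
Each ray $\ell$ defines a birational automorphism of $\mathbb T_-$ by
\begin{equation}\label{eqn:ray}
\big(\mathbf S(\ell)g\big)(\beta)=g(\beta)\prod_{Z(\gamma)\in\ell}(1-g(\gamma))^{\Omega(\gamma)\langle\beta,\gamma\rangle}.
\end{equation}
The \emph{height} of $\ell$ is the infimum of $|Z(\gamma)|$ over the classes with $Z(\gamma)\in\ell$ and $\Omega(\gamma)\neq0$.

Let $\theta_1<\theta_2\le\theta_1+\pi$ be saddle-free, and let $\Delta$ be the convex sector formed by the rays $\ell_\theta$ with $\theta_1\le\theta\le\theta_2$. Write $\mathbf S_{<H}(\Delta)$ for the composition of the maps $\mathbf S(\ell)$ over the finitely many rays in $\Delta$ of height less than~$H$, with rays of smaller phase acting first. Fix a norm on $\Gamma\otimes\mathbb R$, and let $U_\Delta(R)$ be the interior of the set of $g\in\mathbb T_-$ such that $|g(\gamma)|<e^{-R\|\gamma\|}$ whenever $Z(\gamma)\in\Delta$ and $\Omega(\gamma)\ne0$. By \cite[Proposition~4.1]{Br}, for large $R$ the maps $\mathbf S_{<H}(\Delta)$ converge pointwise on $U_\Delta(R)$, as $H\to\infty$, to a holomorphic map. This limit is the \emph{BPS automorphism} $\mathbf S(\Delta)$.

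\subsection{The main result}

The differential determines a marked bordered surface $(\mathbb S,\mathbb M)$. For each saddle-free~$\theta$, the rotated differential $e^{-2i\theta}\phi$ determines a tagged triangulation of this surface. Its Fock-Goncharov coordinates form a birational map
\[
X_\theta:\mathscr X(\mathbb S,\mathbb M)\dashrightarrow\mathbb T_+
\]
from the moduli space of framed $\PGL_2(\mathbb C)$-local systems. We recall the definition in Section~\ref{sec:background}.

\begin{theorem}\label{thm:main}
Let $\phi$ be a generic complete GMN differential, and let $\Delta$ be a convex sector bounded by saddle-free phases $\theta_1<\theta_2$.
\begin{enumerate}
\item There is a unique $\xi\in\mathbb T_-$ which equals $-1$ on the classes of non-closed saddle connections and $+1$ on the classes of closed saddle connections.
\item The map $\mathbf S(\Delta)$ extends to a birational automorphism of $\mathbb T_-$. Under the identification $\mathbb T_+\to\mathbb T_-$ given by $g\mapsto\xi g$, we have
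\[
\mathbf S(\Delta)=X_{\theta_2}\circ X_{\theta_1}^{-1}.
\]
\end{enumerate}
\end{theorem}

This is the main result of Allegretti's paper \cite[Theorem~1.2]{A}, where it is also assumed that $(\mathbb S,\mathbb M)$ is not a closed surface with one puncture. We do not need that assumption. As in~\cite{A}, the wall-crossing formula follows. We state it for paths of complete differentials, along which the lattices $\Gamma$ form a local system.

\begin{corollary}\label{cor:WCF}
Let $\phi_t$, $t\in[0,1]$, be a path of complete GMN differentials with the same marked bordered surface. Suppose that $\phi_0$ and $\phi_1$ are generic and that $\theta_1$ and $\theta_2$ are saddle-free for every~$\phi_t$. Then $\phi_0$ and $\phi_1$ have the same BPS automorphism~$\mathbf S(\Delta)$.
\end{corollary}

\subsection{Method and sources}

We regard the coordinates $X_{\theta_1}$ as small elements of a non-archimedean field~$K$. A straight half-line crosses a sequence of arcs of the first triangulation, and the framings at the ends of these arcs converge in $\mathbb P^1(K)$. The limit depends continuously on the sequence, whether the half-line runs into a pole, circles a cylinder, or is recurrent. Every coordinate $X_\theta$ is a product of ratios formed from these limits, and the ultrametric inequality lets us ignore any number of small errors in such a product. We therefore never have to follow the triangulations as $\theta$ varies. One calculation gives the jump at every phase.

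Several ingredients are known. The plan of comparing one-sided limits at each phase comes from \cite{GMN1,GMN2} and was carried out for path lifting in~\cite{HM1}. The product in Section~\ref{sec:product} is the holonomy of the abelianized local system of \cite{GMN2,HN}, and is akin to Bonahon's shear cocycle~\cite{Bo}. Abelianization by the limiting lines of a straight-line flow, with left and right versions of each singular trajectory, is due to Fenyes~\cite{Fe}. It is developed for closed surfaces, and related to wall-crossing, in~\cite{HM2}. Lemma~\ref{lem:components} is a form of \cite[Lemma~5.1]{BS}; see also~\cite{KW}. The sign $\xi$ appears in \cite[Section~7.7]{GMN1}, and our formula for it imitates the classical description of hyperelliptic theta characteristics~\cite{Mu}. We prove all of these ingredients in the form needed here.

\section{Strips and coordinates}\label{sec:background}

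In this section we fix notation and state the three standard facts, (F1)--(F3), that the proof uses.

\subsection{The strip decomposition}

At a zero there are three germs of trajectories of any given phase. We call them \emph{prongs}. They are separated by angles of~$\pi$. There are countably many saddle connections, so saddle-free phases are dense.

The surface $\mathbb S$ is the real blow up of $S$ at the poles of order at least three. The set $\mathbb M$ consists of the double poles, called \emph{punctures}, and the directions along which trajectories of phase $\theta$ approach the other poles. We identify these sets for different phases by turning $\theta$ continuously.

\begin{itemize}
\item[(F1)] Let $\theta$ be saddle-free. The prongs of phase $\theta$ extend to \emph{separatrices} tending to poles. These cut $S^\circ$ into finitely many \emph{regions}, each an infinite flat strip or a half plane, with one zero on each boundary line. The two zeros of a strip are joined inside it by a saddle connection, its \emph{core}. The classes of the cores, signed so that $\Im(e^{-i\theta}Z)>0$, form a basis of~$\Gamma$. See \cite{St} and \cite[Section~3]{BS}.
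\item[(F2)] Taking one trajectory from each strip gives an ideal triangulation $T_\theta$ of $(\mathbb S,\mathbb M)$. Its triangles correspond to the zeros and its boundary segments to the half planes. For fixed pole orders, being saddle-free is an open condition on $(\phi,\theta)$, and the triangulation and the basis are locally constant. See \cite[Sections~5.2 and~10]{BS}.
\end{itemize}

\begin{lemma}\label{lem:sum}
Let $\theta$ be saddle-free, and let $s$ be a saddle connection. The class of $s$, signed so that $\Im(e^{-i\theta}Z)>0$, is the sum of the basis vectors of the strips that $s$ crosses, counted with multiplicity.
\end{lemma}

\begin{proof}
The segment $s$ crosses each strip it enters from one side to the other. It enters no half plane, since it could not leave. Slide each intersection of $s$ with a separatrix along that separatrix to its zero. This deforms $s$ into a chain of cores. The deformation lifts to $\Sigma^\circ$ and preserves the direction in which $\Im(e^{-i\theta}\lambda)$ is positive.
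\end{proof}

\subsection{Fock-Goncharov coordinates}

Let $\widetilde S$ be the universal cover of $S^\circ$, and let $\widetilde{\mathbb M}$ be the set of lifts of marked points. A \emph{framed local system} is a representation of $\pi_1(S^\circ)$ in $\PGL_2$ together with an equivariant map $F:\widetilde{\mathbb M}\to\mathbb P^1$, up to conjugation. A lifted arc of a triangulation is the diagonal of a quadrilateral. Let $A,P,B,Q$ be the framings at its corners in counterclockwise order, with $A$ and $B$ at the ends of the arc. The \emph{cross ratio} of the arc is
\[
\CR(A,P,B,Q)=\frac{(A-P)(B-Q)}{(P-B)(A-Q)},\qquad\text{so that}\qquad\CR(0,x,\infty,-1)=x.
\]

\begin{itemize}
\item[(F3)] The cross ratios of the arcs of an ideal triangulation give a birational map from $\mathscr X(\mathbb S,\mathbb M)$ to a torus. At a general point, the monodromy around a puncture has exactly two fixed points. Switching the framing from one to the other is a birational involution. See \cite{FG} and \cite[Section~9]{AB}.
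\end{itemize}

At each puncture $p$, fix a sign for the residue $\Res_p$, which is twice the integral of $\sqrt\phi$ around~$p$. If $e^{-i\theta}\Res_p$ is real, then $p$ is an end of a cylinder of phase~$\theta$, so $\theta$ is not saddle-free. For saddle-free $\theta$ we can therefore define $\epsilon_\theta(p)$ as the sign of $\Im(e^{-i\theta}\Res_p)$. Let $\epsilon_\theta\mathcal L$ be the result of switching the framing of $\mathcal L$ at the punctures where this sign is negative. Then $X_\theta(\mathcal L)\in\mathbb T_+$ sends the basis vector of each strip to the cross ratio of $\epsilon_\theta\mathcal L$ for the corresponding arc of~$T_\theta$.

This is the chart of the tagged triangulation $(T_\theta,\epsilon_\theta)$ used in~\cite{A}. There the inner edge of a self-folded triangle is assigned a product of two cross ratios, and its class is the sum of the two corresponding basis vectors, so the homomorphism on $\Gamma$ is the same.

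From now on we rotate $\phi$ so that $\theta_1=0$, and we call this phase \emph{horizontal}. By (F2), slightly decreasing $\theta_2$ changes neither side of Theorem~\ref{thm:main}, so we assume $\theta_2<\pi$. We write $\gamma_1,\dots,\gamma_n$ for the basis given by the horizontal strips.

\section{The automorphism of a single ray}

In this section we construct the basepoint $\xi$ and rewrite \eqref{eqn:ray} as a product over saddle connections.

\subsection{The basepoint}

View subsets of the set of zeros as vectors over $\mathbb Z/2$. Let $\partial$ be the homomorphism on $\Gamma$ that sends $\gamma_j$ to the sum of the two endpoints of its core. By Lemma~\ref{lem:sum} and its proof, $\partial\widehat s$ is the sum of the endpoints of $s$ for every saddle connection~$s$. Each set $\partial\gamma$ has even size, so we may define
\[
\xi(\gamma)=(-1)^{|\partial\gamma|/2}.
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
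The lifts of two different cores meet only over zeros, and they cross once for each pair of their ends at a common zero. Hence the congruence $\langle\beta,\gamma\rangle\equiv|\partial\beta\cap\partial\gamma|\pmod2$ holds for different basis vectors. It holds for equal ones because both sides are even, and so it holds in general by bilinearity. Since
\[
\tfrac12|\partial\beta+\partial\gamma|=\tfrac12|\partial\beta|+\tfrac12|\partial\gamma|-|\partial\beta\cap\partial\gamma|,
\]
we get $\xi\in\mathbb T_-$. The set $\partial\widehat s$ is empty if $s$ is closed and has two elements otherwise, so $\xi$ has the required values. It is unique because the cores give a basis.
\end{proof}

We use $\xi$ to regard $\mathbf S(\ell)$ as acting on $\mathbb T_+$. This replaces $1-g(\gamma)$ in \eqref{eqn:ray} by $1-\xi(\gamma)g(\gamma)$.

\subsection{Parallel saddle connections}

\begin{lemma}\label{lem:components}
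Let $G$ be the union of the saddle connections of phase~$\theta$. Each component of $G$ consists of
\begin{enumerate}
\item[(i)] one non-closed saddle connection, or
\item[(ii)] one closed saddle connection, or
\item[(iii)] two non-closed saddle connections with the same endpoints.
\end{enumerate}
In cases \textup{(ii)} and \textup{(iii)}, the component is a closed curve whose angles are all $\pi$ on one side and all $2\pi$ on the other.
\end{lemma}

\begin{proof}
By genericity, the classes of the saddle connections in $G$ are positive multiples of one class $\gamma\in\Gamma$. Let $z$ be a zero on $G$, and let $G_z$ be the union of the saddle connections in $G$ that end at~$z$. Choose a path from a pole to $z$ that meets $G_z$, and the set of zeros, only at its last point. To find one, travel from a pole until just before reaching $G_z$, and then run alongside a saddle connection to~$z$. The two lifts of this path join into a single path in $\Sigma^\circ$ passing through the point over~$z$. Intersection with that path is a homomorphism $\nu:\Gamma\to\mathbb Z$.

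The preimages of the three prongs at $z$, directed with phase $\theta$, are three diameters of a disk whose directions differ by $2\pi/3$. So, up to an overall sign, the two prongs between which our path arrives each contribute $+1$ to $\nu$, and the third contributes~$-1$. For $s\subset G_z$, the number $\nu(\widehat s)$ is the sum of the contributions of its prongs at~$z$. These numbers must be all positive, all negative, or all zero. If all three prongs belonged to $G$, they would be $(1,1,-1)$, $(2,-1)$, or $(0,1)$. Thus at most two prongs at $z$ belong to~$G$. Moreover, if two different saddle connections in $G$ end at $z$, then the path must arrive through the angle $\pi$ between them.

It follows that a closed saddle connection is a whole component, with angle $\pi$ on one side and $2\pi$ on the other. A non-closed $s$ has $\partial\widehat s\ne0$, and hence $\partial\widehat s=\partial\gamma$. So all non-closed saddle connections in $G$ have the same endpoints $z,z'$, and there are at most two of them. If there are two, they form the closed curve $G_z=G_{z'}$. A path from a pole that approaches this curve on one side can be continued alongside it to either $z$ or~$z'$. Both angles on that side are therefore~$\pi$.
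\end{proof}

For a saddle connection $s\subset G$, define
\[
\Phi_s(g)=1+g(\widehat s),\qquad \Phi_s(g)=\frac1{1-g(\widehat s)},\qquad\text{or}\qquad\Phi_s(g)=\frac{1+g(\widehat s)}{1-g(\widehat s+\widehat s')}
\]
in cases (i), (ii), and (iii) respectively, where $s'$ is the other saddle connection of the component.

\begin{proposition}\label{prop:rayproduct}
For $g\in\mathbb T_+$, we have
\[
\big(\mathbf S(\ell_\theta)g\big)(\beta)=g(\beta)\prod_{s\subset G}\Phi_s(g)^{\langle\beta,\widehat s\rangle}.
\]
\end{proposition}

\begin{proof}
Each non-closed $s$ contributes $(1+g(\widehat s))^{\langle\beta,\widehat s\rangle}$ to~\eqref{eqn:ray}. Each component of type (ii) or (iii) bounds exactly one cylinder, on the side of its angles~$\pi$. Every end of a cylinder, other than a pole, arises this way. The class $\gamma$ of the cylinder is $\widehat s$ or $\widehat s+\widehat s'$, so $\xi(\gamma)=1$.

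A nondegenerate cylinder contributes one factor $(1-g(\gamma))^{-\langle\beta,\gamma\rangle}$ for each of its two boundary curves. We may assign the same factor to the boundary curve of a degenerate cylinder, because its class is represented by small loops around punctures of $\Sigma^\circ$ and so $\langle\beta,\gamma\rangle=0$. Collecting the factors gives the formula.
\end{proof}

\section{From half-lines to points of the projective line}

In this section we attach a point of $\mathbb P^1$ to each non-horizontal half-line, and we express all the charts $X_\theta$ in terms of these points.

\subsection{The generic local system}

Let $K$ be the completion of $\mathbb C(x_1,\dots,x_n)$ for the absolute value $|f|=2^{-\operatorname{ord}f}$, where $\operatorname{ord}$ is the order of vanishing at the origin. It contains $\mathbb C[[x_1,\dots,x_n]]$. By the ultrametric inequality, if $\delta<1$, then a product of any number of elements within $\delta$ of $1$ is again within $\delta$ of~$1$.

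Let $\mathcal L$ be the generic framed local system, defined over $\mathbb C(x_1,\dots,x_n)$ by $X_0(\mathcal L)(\gamma_j)=x_j$. For saddle-free $\theta$, put
\[
g_\theta=X_\theta(\mathcal L)\in\Hom(\Gamma,K^*).
\]
The rational functions $g_\theta(\gamma_j)$ are the components of the map $X_\theta\circ X_0^{-1}$. Let $F$ be the framing of $\epsilon_0\mathcal L$. Its cross ratios for $T_0$ are the~$x_j$.

Let $\mathcal T$ be the tree dual to the lift of $T_0$ to $\widetilde S$. It has a trivalent vertex for each zero, an edge for each horizontal strip, and an edge ending in a leaf for each horizontal half plane. By an \emph{end} of $\mathcal T$ we mean either a leaf or an end in the usual sense. A directed edge $e$ crosses an arc or a boundary segment, which has a right endpoint $r(e)$ and a left endpoint $l(e)$ in~$\widetilde{\mathbb M}$. If $e_1,e_2,\dots$ is a path without backtracking that leads to an end $\omega$, we set
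\[
E(\omega)=\lim_k F(r(e_k)),
\]
taking the last term when $\omega$ is a leaf. Fix a trivalent vertex $o$. Choose the affine coordinate on $\mathbb P^1(K)$ so that the framings at the corners of its triangle are three complex numbers.

\begin{lemma}\label{lem:E}
The limit exists and defines an equivariant map $E$ from ends to $\mathbb P^1(K)$, with values in~$K$. If the paths from $o$ to two different ends $\omega,\omega'$ share exactly $d$ edges, then
\[
|E(\omega)-E(\omega')|=2^{-d}.
\]
\end{lemma}

\begin{proof}
For a directed edge $e$ leaving a triangle, let $u_e$ be the coordinate on $\mathbb P^1$ equal to $0$, $\infty$, and $-1$ at the framings of $r(e)$, $l(e)$, and the third corner of that triangle. Put $D_e=\{|u_e|<1\}$. If $e$ crosses a lift of the $j$th arc, then the far corner of the next triangle has $u_e=x_j$. The edges $e'$ and $e''$ that continue $e$ to the right and to the left therefore satisfy
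\[
u_e=\frac{x_j\,u_{e'}}{1+u_{e'}},\qquad u_e=x_j(1+u_{e''}).
\]
On the open unit disk, both substitutions multiply distances by exactly $|x_j|=\frac12$. They show that $D_{e'},D_{e''}\subset D_e$, and that any point of $D_{e'}$ is at distance $\frac12$ from any point of $D_{e''}$ in the coordinate~$u_e$.

If $e$ leaves $o$, then $u_e$ is a M\"obius transformation of the affine coordinate with complex coefficients. It identifies $D_e$ isometrically with the open unit disk about the complex number $F(r(e))$, and the three disks so obtained are at distance $1$ from each other. Since $F(r(e))\in D_e$ for all $e$, convergence and the distance formula follow. Equivariance is inherited from~$F$.
\end{proof}

Note that $E(\omega)\in D_e$ for every edge $e$ on a path leading to~$\omega$.

\subsection{Values of half-lines}

Consider a non-horizontal straight half-line in $\widetilde S$. If it runs into a zero, we can prolong it along the prong that makes an angle $\pi$ on its left, and do the same at every later zero. This is its \emph{left continuation}. The \emph{right continuation} is defined similarly. The two agree if no zero is met. Either continuation crosses each horizontal strip it enters and never leaves a half plane it enters. It therefore follows a path in $\mathcal T$ without backtracking and determines an end~$\omega$. We call $E(\omega)$ its \emph{value}. Unless we say otherwise, the value of a half-line is that of its left continuation.

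\begin{lemma}\label{lem:framing}
Let $\theta\in(0,\pi)$ be saddle-free. If a half-line of phase $\theta$ runs into no zero and tends to $p\in\widetilde{\mathbb M}$, then its value is the framing of $\epsilon_\theta\mathcal L$ at~$p$.
\end{lemma}

\begin{proof}
Near a pole of order at least three, there are only finitely many horizontal strips between consecutive half planes. A half-line tending to this pole therefore ends in a half plane, moving away from its boundary. Write this half plane as $\{\Im w>0\}$ in a flat coordinate, so that the half-line has direction $e^{i\theta}$. Turning it continuously back to phase $0$ shows that $p$ is the right endpoint of the corresponding boundary segment. Its value is thus $F(p)$, as required.

Now let $p$ be a puncture, and let $\theta_p\in(0,\pi)$ be the argument of $\Res_p$ modulo~$\pi$. Then $\epsilon_\theta(p)=\epsilon_0(p)$ exactly when $\theta<\theta_p$. A punctured neighborhood of the pole lifts to a flat half plane whose boundary has phase~$\theta_p$. Choose the sign of the flat coordinate so that the directions pointing into this half plane are $(\theta_p-\pi,\theta_p)$. The arcs of $T_0$ ending at $p$ then run to $p$ in direction~$0$.

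If $\theta<\theta_p$, our half-line has direction $\theta$. It eventually crosses only these arcs, with $p$ on its right, so its value is~$F(p)$. If $\theta>\theta_p$, it has direction $\theta-\pi$ and crosses them with $p$ on its left. Its end is fixed by the deck transformation around $p$, so its value is a fixed point of the monodromy. This value lies in a disk $D_e$ with $l(e)=p$, and that disk does not contain $F(p)$. So the value is the other fixed point.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $I$ be a directed non-horizontal segment with no zero in its interior, and let $v^L,v^R$ be the values of its two continuations. Consider half-lines that start on $I$, other than at its last point, or just to the left of~$I$. Suppose their direction is that of $I$ turned to the left by a positive angle. As this angle and the distance from $I$ tend to zero, their values tend uniformly to~$v^L$.

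The same holds with right in place of left. If $I$ and its forward prolongation contain no zero, no condition on the side or on the sense of turning is needed.
\end{lemma}

\begin{proof}
Any compact initial piece of the left continuation is one side of a thin flat rectangle that lies on its left and contains no other zeros. The half-lines in question eventually stay in this rectangle up to its far end. They then pass through the same horizontal regions as the left continuation does. So their ends either equal its end or share arbitrarily long paths with it, and Lemma~\ref{lem:E} applies. The right side is symmetric. If there is no zero, use a rectangle extending to both sides.
\end{proof}

\subsection{A product formula}\label{sec:product}

Let $\widetilde\Sigma\to\widetilde S$ be the pullback of the double cover. For $\theta\in(0,\pi)$, a point $y\in\widetilde\Sigma$ not over a zero determines a \emph{forward} half-line of phase $\theta$ and a \emph{backward} half-line of phase $\theta+\pi$. Denote their values by $a(y,\theta)$ and $b(y,\theta)$.

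Suppose $\theta$ is saddle-free. The pair $(a,b)$ is constant on each region of phase $\theta$ in $\widetilde\Sigma$, and on a separatrix it agrees with the pair on one side. Only one of its two entries changes when we cross a separatrix. For a loop $c$ in $\widetilde\Sigma$ avoiding the zeros, take a sufficiently fine cyclic sequence of points $y_i$ on~$c$, and define
\begin{equation}\label{eqn:h}
h_\theta(c)=\prod_i\frac{a_i-b_i}{a_{i+1}-b_i},\qquad a_i=a(y_i,\theta),\quad b_i=b(y_i,\theta).
\end{equation}
A crossing that changes $a$ to $a'$ contributes $(a-b)/(a'-b)$, and a crossing that changes $b$ contributes~$1$. Crossing back gives the inverse factor. Hence $h_\theta(c)$ depends only on the homotopy class of $c$ in the complement of the zeros.

Let $s$ be a directed saddle connection in $\widetilde S$, crossing $k$ strips of phase~$\theta$. Let $A_i$ and $B_i$ be the values at the right and left ends of the $i$th strip, as seen when traveling along~$s$. At the last point of $s$, two separatrices bound the $k$th strip. Let $P$ be the value of the third. Define $Q$ in the same way at the first point of~$s$.

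\begin{proposition}\label{prop:product}
Let $\beta$ be the class of $s$, signed so that $\Im(e^{-i\theta}Z(\beta))>0$. Then
\begin{equation}\label{eqn:telescope}
g_\theta(\beta)=-\frac{(P-A_k)(Q-B_1)}{(P-B_k)(Q-A_1)}\prod_{i=1}^{k-1}R_i,\qquad R_i=\frac{(A_i-B_i)(A_{i+1}-B_{i+1})}{(A_{i+1}-B_i)^2}.
\end{equation}
If $c$ is either lift to $\widetilde\Sigma$ of a thin counterclockwise loop around $s$, and $[c]=\pm\beta$ is its class, then
\[
g_\theta([c])=-h_\theta(c).
\]
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:sum} and~\ref{lem:framing}, we have $g_\theta(\beta)=\prod_i\CR(A_i,P_i,B_i,Q_i)$. Here $P_i$ and $Q_i$ belong to the far corners of the triangles after and before the $i$th strip, so $P_k=P$ and $Q_1=Q$. With $\kappa_i(v)=(v-A_i)/(v-B_i)$, the $i$th factor is $-\kappa_i(P_i)/\kappa_i(Q_i)$. Consecutive strips have a common left or right end, so either
\[
B_{i+1}=B_i,\ \ P_i=A_{i+1},\ \ Q_{i+1}=A_i\qquad\text{or}\qquad A_{i+1}=A_i,\ \ P_i=B_{i+1},\ \ Q_{i+1}=B_i.
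\]
In both cases $\kappa_i(P_i)/\kappa_{i+1}(Q_{i+1})=-R_i$. Multiplying gives~\eqref{eqn:telescope}.

Along the lift $c$ of class $\beta$, the pair $(a,b)$ runs through the cycle
\[
(A_1,B_1),\dots,(A_k,B_k),\ (A_k,P),\ (B_k,P),\ (B_k,A_k),\dots,(B_1,A_1),\ (B_1,Q),\ (A_1,Q).
\]
The two passages between the $i$th and $(i+1)$st strips together contribute $R_i$ to~\eqref{eqn:h}. The turns around the ends of $s$ contribute $\kappa_k(P)$ and $1/\kappa_1(Q)$. Thus $h_\theta(c)=-g_\theta(\beta)$.

The other lift has class $-\beta$, with $a$ and $b$ exchanged. The product of $h_\theta$ over the two lifts is $\prod_i(a_i-b_i)/(a_{i+1}-b_{i+1})=1$, so the formula holds for the other lift as well.
\end{proof}

\section{Birationality of the BPS automorphism}

In this section we compute the jump of $g_\theta$ at one phase and then multiply the jumps together.

\subsection{Crossing one phase}

Fix $\theta_0\in(0,\pi)$. Let $G$ be the union of the saddle connections of this phase, and let $\widetilde G$ be its preimage in~$\widetilde\Sigma$. For a lift of a saddle connection $s\subset G$, let $a^L,a^R$ be the values of its two forward continuations and $b^L,b^R$ those of its two backward continuations. Left and right always refer to the direction of travel of the half-line concerned. Set
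\[
W(s)=\frac{(a^L-b^L)(a^R-b^R)}{(a^R-b^L)(a^L-b^R)}.
\]
This lies in $K^*$ because $E$ is injective. It is invariant under M\"obius transformations and under exchanging $a$ with $b$, so it depends only on~$s$.

\begin{proposition}\label{prop:jump}
As $\theta$ tends to $\theta_0$ from below or from above through saddle-free phases, $g_\theta$ has limits $g_-$ and $g_+$ in $\Hom(\Gamma,K^*)$. They satisfy
\[
g_+(\beta)=g_-(\beta)\prod_{s\subset G}W(s)^{\langle\beta,\widehat s\rangle}.
\]
\end{proposition}

\begin{proof}
It suffices to treat $\beta=\gamma_j$. By Proposition~\ref{prop:product}, there is a loop $c$ of class $\beta$ with $g_\theta(\beta)=-h_\theta(c)$ for all saddle-free $\theta\in(0,\pi)$. We take $c$ to be polygonal, with no side parallel to the direction $\theta_0$ and no corner on~$\widetilde G$. It then crosses $\widetilde G$ at finitely many points. Call a point of $c$ \emph{regular} if neither of its two half-lines for the phase $\theta_0$ meets a zero. All but countably many points are regular.

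\smallskip
\emph{Step 1: separating $a$ from $b$.} The trajectories of phase near $\theta_0$ through a small neighborhood of a point of $c$ all pass through a common horizontal region. Their forward and backward ends lie on opposite sides of the corresponding edge of~$\mathcal T$. By Lemma~\ref{lem:E} and compactness, there is $\eta>0$ such that
\[
|a(y,\theta)-b(y',\theta')|\ge\eta
\]
whenever $y,y'\in c$ are close enough together and $\theta,\theta'$ are close enough to~$\theta_0$.

Fix $0<\delta<\eta$. For values, write $u\approx v$ if $|u-v|\le\delta$. For factors and their products, write $u\sim v$ if $|u/v-1|\le\delta/\eta$. Both are equivalence relations, and $\sim$ is preserved under products of any length. Replacing the entries of a factor of \eqref{eqn:h} by $\approx$-equivalent ones gives a $\sim$-equivalent factor.

\smallskip
\emph{Step 2: a subdivision independent of $\theta$.} By Lemma~\ref{lem:limit}, each $y\in c$ has a neighborhood $N_y\subset c$ with the following property for all $\theta\ne\theta_0$ near~$\theta_0$. If $y\notin\widetilde G$, then one of the half-lines from $y$ meets no zero, so one of $a,b$ is $\approx$ a constant on~$N_y$. If $y\in\widetilde G$, then $y$ divides $N_y$ into two closed halves, lying to the right and to the left of the forward direction, and we have
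\[
\begin{array}{c|cc}
 & \text{right half} & \text{left half}\\ \hline
\theta<\theta_0 & a\approx a^R & b\approx b^R\\
\theta>\theta_0 & b\approx b^L & a\approx a^L
\end{array}
\]
Subdivide $c$ at points $y_1,\dots,y_m$ consisting of all points of $c\cap\widetilde G$ and some regular points. Make the subdivision so fine that Step~1 applies on each arc and each arc lies in some~$N_y$. Arrange also that the two neighbors of each $y_i\in\widetilde G$ are regular points of~$N_{y_i}$.

For $\theta\neq\theta_0$ near $\theta_0$, one of $a,b$ is now $\approx$ a constant on each arc. If it is $a$, every factor of \eqref{eqn:h} along the arc is $\sim1$. If it is $b$, the factors telescope up to~$\sim$. In either case the product along the arc from $y_i$ to $y_{i+1}$ is $\sim(a_i-b_i)/(a_{i+1}-b_i)$, however many separatrices cross that arc. Therefore
\begin{equation}\label{eqn:coarse}
h_\theta(c)\sim\prod_{i=1}^m\frac{a_i-b_i}{a_{i+1}-b_i}.
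\end{equation}

\smallskip
\emph{Step 3: comparing the two sides.} Take $\theta$ closer still to~$\theta_0$. At a regular $y_i$, the pair $(a_i,b_i)$ is then $\approx$ its value at $\theta_0$, by Lemma~\ref{lem:limit}. At $y_i\in\widetilde G$, it is $\approx(a^R,b^R)$ for $\theta<\theta_0$ and $\approx(a^L,b^L)$ for $\theta>\theta_0$. So \eqref{eqn:coarse} is $\sim$ a nonzero constant on each side of~$\theta_0$. Since $\delta$ is arbitrary and $K$ is complete, both limits exist in~$K^*$.

The two constants differ only in the factors next to points of~$\widetilde G$. Suppose $c$ crosses a lift of $s$ from right to left at~$y_i$. This crossing contributes $-1$ to $\langle\beta,\widehat s\rangle$. The neighbors of $y_i$ are regular, so both rows of the table apply to them. This gives
\[
(a_{i-1},b_{i-1})\approx(a^R,b^L),\qquad(a_{i+1},b_{i+1})\approx(a^L,b^R).
\]
Up to $\sim$, the product of the two factors next to $y_i$ is thus
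\[
\frac{a^R-b^R}{a^L-b^R}\quad\text{for }\theta<\theta_0,\qquad\qquad\frac{a^R-b^L}{a^L-b^L}\quad\text{for }\theta>\theta_0.
\]
The second expression divided by the first is $W(s)^{-1}$. A crossing from left to right exchanges the two neighbors, which inverts both expressions and gives $W(s)$. Multiply over all crossings and let $\delta\to0$.
\end{proof}

\subsection{Evaluating the jump}

\begin{proposition}\label{prop:evaluate}
For every $s\subset G$ we have $W(s)=\Phi_s(g_-)$. Consequently $g_+=\mathbf S(\ell_{\theta_0})g_-$.
\end{proposition}

\begin{proof}
Lift $s$ to a directed segment from $z_0$ to $z_1$ in~$\widetilde S$. The left forward continuation of $s$ leaves $z_1$ along a certain prong. Let $P_-$ be the value of the \emph{right} continuation of that prong. Define $Q_-$ in the same way at $z_0$, starting from the left backward continuation.

Let $\theta$ increase to $\theta_0$ in~\eqref{eqn:telescope}. The half-lines of phase $\theta$ are those of phase $\theta_0$ turned slightly to the right. By Lemma~\ref{lem:limit}, we have $A_i\to a^R$ and $B_i\to b^R$ uniformly in~$i$. The third separatrices at $z_1$ and $z_0$ are obtained by turning the two prongs just named, so $P\to P_-$ and $Q\to Q_-$. The factors $R_i$ tend uniformly to $1$, and hence so does their product. We obtain
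\begin{equation}\label{eqn:limitcr}
g_-(\widehat s)=\CR(a^R,P_-,b^R,Q_-).
\end{equation}

In case (i) of Lemma~\ref{lem:components}, these two prongs meet no further zeros, so $P_-=a^L$ and $Q_-=b^L$. In a coordinate where $(a^R,a^L,b^R,b^L)=(0,x,\infty,-1)$, we find $g_-(\widehat s)=x$ and $W(s)=1+x$.

In cases (ii) and (iii), direct $s$ so that the angles $\pi$ are on its left. Its component lifts to a line through zeros $z_i$, $i\in\mathbb Z$. The remaining prong at $z_i$ meets no zero. Let $f_i$ be its value. The $f_i$ are distinct because these prongs leave the line at different vertices of~$\mathcal T$. The left forward and right backward continuations of $s$ follow the line forever. Choose a coordinate in which their values are $a^L=0$ and $b^R=\infty$. The other values are
\[
a^R=f_1,\qquad P_-=f_2,\qquad b^L=Q_-=f_0.
\]
Hence \eqref{eqn:limitcr} and the definition of $W$ give
\[
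g_-(\widehat s)=\frac{f_1-f_2}{f_0-f_1},\qquad W(s)=\frac{f_0}{f_0-f_1}.
\]
The deck transformation that translates the line by one period fixes both of its ends. By equivariance, it acts on $\mathbb P^1$ as multiplication by some $\mu\in K^*$.

In case (ii) we have $f_{i+1}=\mu f_i$. Thus $g_-(\widehat s)=\mu$ and $W(s)=1/(1-\mu)$.

In case (iii) we have $f_{i+2}=\mu f_i$. Shifting the indices gives $g_-(\widehat s')=(f_2-f_3)/(f_1-f_2)$, and so
\[
g_-(\widehat s+\widehat s')=\frac{f_2-f_3}{f_0-f_1}=\mu,\qquad 1+g_-(\widehat s)=\frac{f_0-f_2}{f_0-f_1}=(1-\mu)W(s).
\]
In every case $W(s)=\Phi_s(g_-)$. The last assertion follows from Propositions~\ref{prop:rayproduct} and~\ref{prop:jump}.
\end{proof}

\subsection{Completing the proof}

Let $\mathcal C$ be the set of classes $\gamma$ with $Z(\gamma)\in\Delta$ and $\Omega(\gamma)\ne0$. By Lemma~\ref{lem:sum}, each has the form $\sum_jm_j\gamma_j$ with all $m_j\ge0$. We put $\deg\gamma=\sum_jm_j\ge1$. There are $O(d^n)$ such classes of degree~$d$. Since $\Im Z(\gamma_j)>0$ for all $j$, only finitely many of them have $|Z(\gamma)|$ below a given bound. The numbers $\Omega(\gamma)$ are bounded, because there is a fixed finite number of prongs of each phase.

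\begin{lemma}\label{lem:formal}
As $H\to\infty$, we have $\mathbf S_{<H}(\Delta)g_0\to g_{\theta_2}$ in $\Hom(\Gamma,K^*)$.
\end{lemma}

\begin{proof}
Fix $N\ge1$, and write $g\equiv g'$ if $|g(\gamma_j)/g'(\gamma_j)-1|\le2^{-N}$ for all~$j$. Let $\mathcal B$ be the set of $g$ with $|g(\gamma_j)/x_j-1|<1$ for all~$j$. For $g\in\mathcal B$ and $\gamma\in\mathcal C$, we have $|g(\gamma)|=2^{-\deg\gamma}$. By \eqref{eqn:ray}, each $\mathbf S(\ell)$ with $\ell\subset\Delta$ therefore preserves $\mathcal B$ and the relation $\equiv$ on it. Take any $H$ exceeding $|Z(\gamma)|$ for all $\gamma\in\mathcal C$ of degree less than~$N$. Then $\mathbf S(\ell)g\equiv g$ on $\mathcal B$ whenever $\ell\subset\Delta$ has height at least~$H$.

Give each $\theta_0\in[0,\theta_2]$ a neighborhood containing no phase of height less than $H$, except possibly $\theta_0$ itself. If $\theta_0$ is saddle-free, use (F2) to make $g_\theta$ constant on this neighborhood. Otherwise, use Proposition~\ref{prop:jump} to arrange that $g_\theta\equiv g_-$ below $\theta_0$ and $g_\theta\equiv g_+$ above it. By compactness, there are saddle-free phases $0=t_0<\dots<t_m=\theta_2$ such that each interval $[t_{i-1},t_i]$ lies in one of these neighborhoods.

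Suppose $g_{t_{i-1}}\in\mathcal B$, as is true for $i=1$. If the interval contains a phase of height less than $H$, with ray $\ell$, then $g_{t_i}\equiv\mathbf S(\ell)g_{t_{i-1}}$ by Proposition~\ref{prop:evaluate}. If it contains none, then $g_{t_i}\equiv g_{t_{i-1}}$, either directly or by the same proposition and the choice of~$H$. In both cases $g_{t_i}\in\mathcal B$. By induction, $g_{\theta_2}\equiv\mathbf S_{<H}(\Delta)g_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Consider the rational functions
\[
\psi_{j,H}=\big(\mathbf S_{<H}(\Delta)g_0\big)(\gamma_j)/x_j,\qquad\psi_j=g_{\theta_2}(\gamma_j)/x_j.
\]
Each $\psi_{j,H}$ is a power series in $x_1,\dots,x_n$. By Lemma~\ref{lem:formal}, so is $\psi_j$, and each coefficient of $\psi_{j,H}$ equals that of $\psi_j$ for large~$H$. It remains to turn this into convergence over~$\mathbb C$. For the rest of the proof, $|\cdot|$ is the usual absolute value.

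By the bounds on $\mathcal C$ and $\Omega$ above, we can choose $0<r\le\frac12$ such that
\[
\sum_{\gamma\in\mathcal C}2\,|\Omega(\gamma)\langle\gamma_j,\gamma\rangle|\,r^{\deg\gamma}<\log2\qquad\text{for all }j.
\]
Suppose all coordinates of a point have modulus at most~$r$. Since $|\log(1\pm u)|\le2|u|$ for $|u|\le\frac12$, the map $\mathbf S(\ell)$ changes the logarithm of the $j$th coordinate by at most the part of this sum belonging to~$\ell$. So if we start in the polydisk $|x_j|<r/2$ and apply the factors of $\mathbf S_{<H}(\Delta)$ in turn, we never leave the polydisk of radius~$r$. The functions $\psi_{j,H}$ are thus holomorphic and bounded by $2$ on the smaller polydisk.

A bounded family of holomorphic functions whose Taylor coefficients converge is itself locally uniformly convergent. The limit of $\psi_{j,H}$ has Taylor series $\psi_j$, so it is the rational function~$\psi_j$. Hence $\mathbf S(\Delta)=X_{\theta_2}\circ X_0^{-1}$ at all points of $\mathbb T_+$ with sufficiently small coordinates. These points form an open subset of $U_\Delta(R)$. The set $U_\Delta(R)$ is connected, being the preimage of an open convex set under $g\mapsto\log|g|$. By the identity theorem, the equality holds on all of it. The right hand side is birational by~(F3).
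\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:WCF}]
By (F2), the triangulations and bases for the phases $\theta_1$ and $\theta_2$ are constant along the path. The signs $\epsilon_{\theta_1}$ and $\epsilon_{\theta_2}$ are constant by continuity of the residues. So $\xi$, $X_{\theta_1}$, and $X_{\theta_2}$ are the same for $\phi_0$ and $\phi_1$, and Theorem~\ref{thm:main} applies to both.
\end{proof}

\end{document}
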